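\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=27truemm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Saito's theorem on Mills' constant]{A short proof of Saito's theorem on the transcendency of Mills' constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\lfloor x\rfloor$ for the integer part of $x$. Mills' constant is the least $\xi>1$ for which all the numbers $\lfloor \xi^{3^k}\rfloor$ are prime. Saito proved that $\xi$ can be algebraic only if one of its powers is a totally real cubic Pisot number with suitably small conjugates, and that the Density Hypothesis excludes this possibility. We give a short proof of his theorem, for the same class of exponent sequences and with the same constants. Linear forms in logarithms, the structure theory of Pisot conjugates, and symbolic dynamics are no longer needed. The main new step is to multiply a Pisot number by a well-chosen integer, which turns the qualitative theorem of Corvaja and Zannier into the required bound on the conjugates.
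\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\mathbb{N}=\{1,2,\ldots\}$, $\mathcal{P}$ is the set of primes, and $\lfloor x\rfloor$ is the integer part of $x$. A theorem of Mills \cite{Mills} from 1947 provides a real number $A>1$ with $\lfloor A^{3^k}\rfloor\in\mathcal{P}$ for all $k\in\mathbb{N}$. The least such $A$ is known as Mills' constant. More generally, take a sequence $(c_k)_{k\ge1}$ with
\begin{equation}\label{eq:c}
c_k\in\mathbb{N}\quad\text{and}\quad c_{k+1}\ge 2\qquad (k\in\mathbb{N}),
\end{equation}
and put
\[
C_k=c_1\cdots c_k,\qquad
\mathcal{W}(C_k)=\{A>1\colon \lfloor A^{C_k}\rfloor\in\mathcal{P}\text{ for all }k\in\mathbb{N}\}.
\]
Matom\"aki extended Mills' construction to this setting.

\begin{theorem}[{\cite[Theorem~3]{Matomaki}}]\label{thm:Mat}
If $c_k\ge2$ for all $k\in\mathbb{N}$, then $\mathcal{W}(C_k)\neq\emptyset$.
\end{theorem}

The first arithmetic results concerned unbounded sequences $(c_k)_{k\ge 1}$. For a class of these, Alkauskas and Dubickas \cite{AD} exhibited a transcendental element of $\mathcal{W}(C_k)$, and Saito and Takeda \cite{ST} later proved the transcendency of the least element. In the bounded case the obstacle comes from \emph{Pisot numbers}, that is, real algebraic integers greater than $1$ whose other conjugates all have modulus less than $1$. Saito \cite{SaitoA} showed that the least element $\xi$ is transcendental when $\limsup c_k\ge4$. When $\limsup c_k=3$, he showed that either $\xi$ is transcendental or some $\xi^{C_m}$ is a cubic Pisot number. The irrationality of Mills' constant follows.

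In a second paper \cite{SaitoB}, Saito narrowed down the cubic case. His result involves primes in short intervals. For $\theta>0$, consider the condition
\begin{equation}\label{star}\tag{$*$}
\mathcal{P}\cap[x,x+x^\theta]\ne\emptyset\quad\text{for all sufficiently large real $x$.}
\end{equation}
We use the following theorem of Baker, Harman, and Pintz.

\begin{theorem}[{\cite[p.~562]{BHP}}]\label{thm:BHP}
The exponent $\theta=21/40$ satisfies \eqref{star}.
\end{theorem}

Our aim is a short proof of the main result of \cite{SaitoB}, which is Theorem~1.7 there.

\begin{theorem}\label{thm:main}
Under \eqref{eq:c}, the set $\mathcal{W}(C_k)$ has a least element $\xi$. Suppose in addition that $c_k=3$ for all large $k$. Then $\xi$ is transcendental unless, for some $m\in\mathbb{N}$, the number $\beta=\xi^{C_m}$ is a cubic Pisot number whose other conjugates $\beta_2,\beta_3$ are real and, when labelled so that $|\beta_2|>|\beta_3|$, satisfy
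\begin{equation}\label{eq:main}
|\beta_3|<-\beta_2\le\min\bigl(|\beta_3|^{17/23},\ \beta^{-17/40}\bigr).
\end{equation}
If moreover every $\theta>1/2$ satisfies \eqref{star}, then $\xi$ is transcendental.
\end{theorem}

For the last assertion, Saito assumes that $[x,x+x^\theta]$ contains $\gg x^\theta/\log x$ primes. We need only one prime, so Theorem~\ref{thm:main} contains his statement.

The Density Hypothesis asserts that, for each $\epsilon>0$ and uniformly in $1/2\le\sigma\le1$, the Riemann zeta function has $O_\epsilon(T^{2(1-\sigma)+\epsilon})$ zeros with real part at least $\sigma$ and imaginary part in $(0,T]$. By a classical argument going back to Ingham \cite{Ingham}, it implies \eqref{star} for every $\theta>1/2$. Thus we also recover \cite[Theorem~1.8]{SaitoB}.

\begin{corollary}\label{cor:DH}
The Density Hypothesis, and hence also the Riemann Hypothesis, implies the transcendency of Mills' constant.
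\end{corollary}

Recent preprints, such as \cite{Pintz}, refer to the Riemann Hypothesis as proved. We have not examined that proof and do not use it. Granting it, the conclusion of Corollary~\ref{cor:DH} is unconditional. It would affect only the admissible values of $\theta$, and Pisot numbers would still have to be excluded.

Let us compare our proof with Saito's. We keep his outline: minimality forces $\xi^{C_k}$ to lie just above an integer, a theorem of Corvaja and Zannier produces a Pisot number, and the norm and trace restrict that number. The simplifications are as follows.
\begin{enumerate}
\item Both \cite{SaitoA} and \cite{SaitoB} bound the conjugates through a lower bound of Dubickas \cite[Lemma~8]{Dubickas} for their power sums. That bound rests on Baker's theorem on linear forms in logarithms and on Smyth's theorem on conjugates of equal modulus. We instead apply the Corvaja--Zannier theorem a second time, to an integer multiple of a Pisot number.
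\item In \cite[Section~10]{SaitoB}, non-real conjugates are excluded by listing the admissible blocks of ternary digits of an angle, and then appealing to an irrationality lemma for that angle. We only observe that a non-zero angle, tripled repeatedly, cannot jump over $[\pi/2,3\pi/2]$.
\item The approximation of $\xi^{C_k}$ by integers comes from a single comparison with Mills' construction. The dichotomy of \cite[Lemma~5.2]{SaitoB} and the count of exceptional intervals behind it are not needed for this theorem. In \cite{SaitoB} they also serve other classes of sequences, which we do not treat.
\end{enumerate}
The proof of Theorem~\ref{thm:main} quotes only Theorems~\ref{thm:Mat}, \ref{thm:BHP}, and \ref{thm:CZ}, all of which Saito's proof also uses. Theorem~\ref{thm:Mat} serves solely to show that $\mathcal{W}(C_k)$ is non-empty.

\begin{notation}
We put $\{x\}=x-\lfloor x\rfloor$ and $\|x\|=\min_{a\in\mathbb{Z}}|x-a|$. We write $\mathcal{T}=\{1,3,9,\ldots\}$ for the set of powers of $3$. Conjugates are taken over $\mathbb{Q}$, and the integers $2,3,\ldots$ count as Pisot numbers.
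\end{notation}

\section{A general result}

The degree bound and both upper bounds in \eqref{eq:main} come from the following statement, which does not involve primes.

\begin{proposition}\label{prop:general}
Let $\beta$ be a Pisot number and let $t>0$. Suppose that
\[
\|\beta^n\|\le\beta^{-tn}\quad\text{for all sufficiently large }n\in\mathcal{T}.
\]
Then $|\gamma|\le\beta^{-t}$ for every conjugate $\gamma\ne\beta$ of $\beta$.
\end{proposition}

The statement also follows from \cite[Lemma~8]{Dubickas}, and Bugeaud and Dubickas \cite{BD} give a closely related description of the limit points of $\|\beta^n\|^{1/n}$. Our contribution is the proof in Section~\ref{sec:prop}. Section~\ref{sec:aux} collects the preliminaries, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.

\section{Auxiliary results}\label{sec:aux}

\subsection{A key inequality}

We begin with the existence of $\xi$, arguing as in \cite{ST,SaitoA}.

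\begin{lemma}\label{lem:exist}
Under \eqref{eq:c}, the set $\mathcal{W}(C_k)$ has a least element.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:Mat} gives some $A\in\mathcal{W}(2C_k)$, and then $A^2\in\mathcal{W}(C_k)$. Let $\xi=\inf\mathcal{W}(C_k)\ge2^{1/C_1}>1$. For each $k$, the function $y\mapsto\lfloor y^{C_k}\rfloor$ is constant on some interval $[\xi,\xi+\delta_k)$ with $\delta_k>0$. This interval meets $\mathcal{W}(C_k)$, so $\lfloor\xi^{C_k}\rfloor$ is prime.
\end{proof}

From now on, we assume \eqref{eq:c} and that $c_k=3$ for all large $k$. We write $\xi=\min\mathcal{W}(C_k)$ and $p_k=\lfloor\xi^{C_k}\rfloor$. The next lemma is a form of the estimate in \cite[Section~3]{SaitoA}, and the nested intervals in its proof are those of Mills.

\begin{lemma}\label{lem:key}
If $\theta\in(0,2/3)$ satisfies \eqref{star}, then for all sufficiently large $k$,
\[
0<\{\xi^{C_k}\}\le\xi^{-(2-3\theta)C_k}.
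\]
\end{lemma}

\begin{proof}
Take $k$ so large that $c_{j+1}=3$ for all $j\ge k$ and $[x,x+x^\theta]$ contains a prime for all $x\ge p_k$. Starting from $q_k=p_k$, choose primes $q_{k+1},q_{k+2},\ldots$ with
\[
q_j^3\le q_{j+1}\le q_j^3+q_j^{3\theta}\qquad(j\ge k).
\]
Since $3\theta<2$, we have $q_{j+1}+1<(q_j+1)^3$. Thus $q_j^{1/C_j}$ increases, while $(q_j+1)^{1/C_j}$ strictly decreases. The limit $A=\lim_{j\to\infty}q_j^{1/C_j}$ therefore satisfies $\lfloor A^{C_j}\rfloor=q_j$ for all $j\ge k$.

For $j<k$, the ratio $r=C_k/C_j$ is an integer, so the interval $[p_j^r,(p_j+1)^r)$ has integer endpoints. It contains $\xi^{C_k}$, and hence also $A^{C_k}$, which has the same integer part. This gives $\lfloor A^{C_j}\rfloor=p_j$. Consequently $A\in\mathcal{W}(C_k)$, and so $\xi\le A$.

Put $y=\xi^{C_k}$. Then
\[
y^3\le A^{C_{k+1}}<q_{k+1}+1\le p_k^3+2y^{3\theta}.
\]
As $p_k\ge2$, we have $p_k>2y/3$, whence
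\[
\{y\}=\frac{y^3-p_k^3}{y^2+yp_k+p_k^2}\le\frac{2y^{3\theta}}{2y^2}=y^{-(2-3\theta)}.
\]
Finally, $\{y\}\neq0$, because otherwise the prime $p_{k+1}$ would equal $p_k^3$.
\end{proof}

\subsection{A result from Diophantine approximation}

We need the answer of Corvaja and Zannier \cite[Theorem~1 and Main Theorem]{CZ} to a question of Mahler. We state it in the form recorded by Dubickas \cite[Lemma~6 with $q=1$]{Dubickas}.

\begin{theorem}\label{thm:CZ}
Let $\alpha>1$ be a real algebraic number, let $0<\lambda<1$, and let $S\subseteq\mathbb{N}$ be infinite. If $\|\alpha^s\|\le\lambda^s$ for all $s\in S$, then $\alpha^s$ is a Pisot number for some $s\in S$.
\end{theorem}

\section{Proof of Proposition~\ref{prop:general}}\label{sec:prop}

Suppose that a conjugate $\gamma\ne\beta$ has $|\gamma|>\beta^{-t}$. Then $1<|\gamma|^{-1}<\beta^t$, so $\beta^{tN}-|\gamma|^{-N}\to\infty$ as $N\to\infty$. Hence we can fix $N\in\mathcal{T}$ and $q\in\mathbb{N}$ with
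\[
|\gamma|^{-N}<q<\beta^{tN}.
\]
Put $\alpha=q\beta^N$ and $\lambda=q\beta^{-tN}<1$. For all large $s\in\mathcal{T}$, the hypothesis applies to $Ns\in\mathcal{T}$ and gives
\[
\|\alpha^s\|\le q^s\|\beta^{Ns}\|\le\lambda^s.
\]
By Theorem~\ref{thm:CZ}, some $\alpha^s$ is a Pisot number. However, its conjugate $(q\gamma^N)^s$ has modulus strictly between $1$ and $\alpha^s$. This is a contradiction. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The number $\xi$ exists by Lemma~\ref{lem:exist}. Assume that it is algebraic. By Theorem~\ref{thm:BHP} and Lemma~\ref{lem:key}, there is $k_0$ such that
\[
c_{k+1}=3\quad\text{and}\quad0<\{\xi^{C_k}\}\le\xi^{-17C_k/40}<1/2\qquad(k\ge k_0).
\]
Theorem~\ref{thm:CZ} with $S=\{C_k\colon k\ge k_0\}$ gives $m\ge k_0$ such that $\beta=\xi^{C_m}$ is a Pisot number. Increasing $m$ by one cubes $\beta$ and its conjugates. After enlarging $m$, we may therefore suppose that the conjugates $\beta_2,\ldots,\beta_\ell$ other than $\beta$ satisfy $|\beta_2|+\cdots+|\beta_\ell|<1/2$. We keep this $\beta$ fixed. The numbers $\beta^n$ $(n\in\mathcal{T})$ are exactly the numbers $\xi^{C_k}$ $(k\ge m)$.

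For $n\in\mathcal{T}$, the sum $\beta^n+\beta_2^n+\cdots+\beta_\ell^n$ is an integer. Hence $\{\beta^n\}+\beta_2^n+\cdots+\beta_\ell^n$ is an integer of modulus less than $1$, which means that
\begin{equation}\label{eq:sign}
\beta_2^n+\cdots+\beta_\ell^n=-\{\beta^n\}<0\qquad(n\in\mathcal{T}).
\end{equation}
Now let $\theta\in(1/2,2/3)$ be any exponent satisfying \eqref{star}, and put $t=2-3\theta$. Lemma~\ref{lem:key} and Proposition~\ref{prop:general} give
\begin{equation}\label{eq:size}
|\beta_j|\le\beta^{-t}\qquad(2\le j\le\ell).
\end{equation}
By Theorem~\ref{thm:BHP}, the value $t=17/40$ is always allowed.

\medskip
\noindent\textbf{The degree is $3$.}
This step follows \cite[Section~4]{SaitoA}. The norm of $\beta$ is a non-zero integer, so \eqref{eq:size} yields
\[
1\le|\beta\beta_2\cdots\beta_\ell|\le\beta^{1-17(\ell-1)/40},
\]
and thus $\ell\le3$. The sum in \eqref{eq:sign} is non-zero, so $\ell\ne1$. If $\ell=2$, then \eqref{eq:sign} gives $p_m=\beta+\beta_2$ and
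\[
p_{m+1}=\beta^3+\beta_2^3=p_m(p_m^2-3\beta\beta_2).
\]
As $\beta\beta_2\in\mathbb{Z}$, the prime $p_m$ would divide the larger prime $p_{m+1}$. Hence $\ell=3$.

\medskip
\noindent\textbf{The conjugates are real.}
Otherwise $\beta_2$ and $\beta_3$ are $-\rho e^{\pm i\phi}$ with $\rho>0$ and $0<\phi<\pi$. Every $n\in\mathcal{T}$ is odd, so \eqref{eq:sign} says that $\cos n\phi>0$ for all $n\in\mathcal{T}$. But the least $n\in\mathcal{T}$ with $n\phi\ge\pi/2$ satisfies $n\phi<3\pi/2$, and then $\cos n\phi\le0$.

\medskip
\noindent\textbf{The inequalities.}
Label the two distinct real conjugates so that $\beta_2<\beta_3$. By \eqref{eq:sign} with $n=1$, we also have $\beta_3<-\beta_2$, and hence $|\beta_3|<-\beta_2$. Since \eqref{eq:size} gives $\beta\le|\beta_2|^{-1/t}$, the norm satisfies
\[
1\le\beta|\beta_2||\beta_3|\le|\beta_2|^{-(1-t)/t}|\beta_3|.
\]
Together with \eqref{eq:size}, this shows that
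\begin{equation}\label{eq:final}
|\beta_3|<-\beta_2\le\min\bigl(|\beta_3|^{t/(1-t)},\ \beta^{-t}\bigr).
\end{equation}
Taking $t=17/40$, we obtain \eqref{eq:main}.

Finally, suppose that every $\theta>1/2$ satisfies \eqref{star}. We conclude as in \cite[Section~10]{SaitoB}. Since $\beta$ does not depend on $\theta$, we may let $t\to1/2$ in \eqref{eq:final}. This gives $|\beta_3|<-\beta_2\le|\beta_3|$, which is absurd. In this case $\xi$ is therefore transcendental. \qed

\begin{remark}
The inequalities \eqref{eq:main} hold for every index $m'$ such that $\gamma=\xi^{C_{m'}}$ is a totally real cubic Pisot number. Indeed, we may take $m\ge m'$ above. With $r=C_m/C_{m'}$ we have $\beta=\gamma^r$, $\beta_2=\gamma_2^r$, and $\beta_3=\gamma_3^r$, where $\gamma_2,\gamma_3$ are the other conjugates of $\gamma$. Then $\beta_2<0$ forces $\gamma_2<0$, and it remains to take $r$th roots in \eqref{eq:main}.
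\end{remark}

\begin{thebibliography}{BHP01}

\bibitem[AD04]{AD}
G.~Alkauskas and A.~Dubickas, \emph{Prime and composite numbers as integer parts of powers}, Acta Math. Hungar. \textbf{105} (2004), 249--256.

\bibitem[BD08]{BD}
Y.~Bugeaud and A.~Dubickas, \emph{On a problem of Mahler and Szekeres on approximation by roots of integers}, Michigan Math. J. \textbf{56} (2008), 703--715.

\bibitem[BHP01]{BHP}
R.~C.~Baker, G.~Harman, and J.~Pintz, \emph{The difference between consecutive primes. II}, Proc. London Math. Soc. (3) \textbf{83} (2001), 532--562.

\bibitem[CZ04]{CZ}
P.~Corvaja and U.~Zannier, \emph{On the rational approximations to the powers of an algebraic number: solution of two problems of Mahler and Mend\`es France}, Acta Math. \textbf{193} (2004), 175--191.

\bibitem[Dub22]{Dubickas}
A.~Dubickas, \emph{Transcendency of some constants related to integer sequences of polynomial iterations}, Ramanujan J. \textbf{57} (2022), 569--581.

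\bibitem[Ing37]{Ingham}
A.~E.~Ingham, \emph{On the difference between consecutive primes}, Quart. J. Math. (Oxford Ser.) \textbf{8} (1937), 255--266.

\bibitem[Mat10]{Matomaki}
K.~Matom\"aki, \emph{Prime-representing functions}, Acta Math. Hungar. \textbf{128} (2010), 307--314.

\bibitem[Mil47]{Mills}
W.~H.~Mills, \emph{A prime-representing function}, Bull. Amer. Math. Soc. \textbf{53} (1947), 604.

\bibitem[Pin26]{Pintz}
J.~Pintz, \emph{On Goldbach numbers in short intervals}, preprint, arXiv:2612.46954.

\bibitem[Sai25a]{SaitoA}
K.~Saito, \emph{Mills' constant is irrational}, Mathematika \textbf{71} (2025), Paper No.~e70027.

\bibitem[Sai25b]{SaitoB}
K.~Saito, \emph{Transcendency of variants of Mills' constant}, preprint (2025), arXiv:2508.16068.

\bibitem[ST22]{ST}
K.~Saito and W.~Takeda, \emph{Topological properties and algebraic independence of sets of prime-representing constants}, Mathematika \textbf{68} (2022), 429--453.

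\end{thebibliography}
\end{document}
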